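\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\Large\bf An elementary derivation of the Widom-Dyson constant,
with a uniform error term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
Let $K_s$ be the integral operator on $L^2(0,2s)$ with kernel
$$
K_s(x,x')=\frac{\sin(x-x')}{\pi(x-x')}.
$$
The determinant $P_s=\det(I-K_s)$ is the limiting probability of a gap of
length $2s$ in the rescaled bulk spectrum of the Gaussian Unitary Ensemble.
Its analogue for the Circular Unitary Ensemble is the Toeplitz determinant
$$
D_n(\al)=\det\left(\int_\al^{2\pi-\al}e^{-i(j-k)\theta}\,
\frac{d\theta}{2\pi}\right)_{j,k=0}^{n-1},\qquad 0<\al<\pi,
$$
and the two are connected by
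\begin{equation}\label{lim}
P_s=\lim_{n\to\infty}D_n(2s/n).
\end{equation}
This paper concerns the behavior of both quantities when the gap is large.

In 1971, Widom \cite{W1} proved that, for fixed $\al$ and $n\to\infty$,
\begin{equation}\label{widom}
\ln D_n(\al)=n^2\ln\cos\frac\al2-\frac14\ln\Big(n\sin\frac\al2\Big)+c_0+o(1),
\end{equation}
where, $\zeta$ being Riemann's function,
$$
c_0=\frac1{12}\ln2+3\zeta'(-1).
$$
The terms $-s^2/2-\frac14\ln s$ in the asymptotics of $\ln P_s$ were found by
des Cloizeaux and Mehta \cite{dCM}. By combining (\ref{lim}) and
(\ref{widom}) formally, Dyson \cite{D} predicted that the next term is $c_0$.
Rigorous work on $(d/ds)\ln P_s$ \cite{W2,DIZ} left this constant open. It was
settled by Krasovsky \cite{K1}, by Ehrhardt \cite{E1,E2}, and by Deift, Its,
Krasovsky and Zhou \cite{DIKZ}. The main result of \cite{DIKZ} (formula (12)
of the arXiv version) is that the error in (\ref{widom}) is
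$O(1/(n\sin\frac\al2))$, uniformly for $2s_0/n\le\al\le\pi-\varepsilon$ and
$n>s_0$, with $s_0$ large. We give a short proof of this result, with no
restriction on $n$ or $\al$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $n\ge1$ and $0<\al<\pi$,
\begin{equation}\label{Das}
\left|\ln D_n(\al)-n^2\ln\cos\frac\al2+\frac14\ln\Big(n\sin\frac\al2\Big)
-c_0\right|\le\frac{C}{n\sin(\al/2)}.
\end{equation}
Moreover, for all $s>0$,
\begin{equation}\label{Pas}
\left|\ln P_s+\frac{s^2}2+\frac14\ln s-c_0\right|\le\frac2s.
\end{equation}
\end{theorem}

The proofs in \cite{K1,DIKZ}, and the combination of the two described in
\cite{K2}, rest on the steepest descent analysis of a Riemann-Hilbert problem.
Those in \cite{E1,E2} treat $P_s$, with error $o(1)$, and rest on the
asymptotics of Wiener-Hopf-plus-Hankel determinants with singular symbols
\cite{BE}. More recently, Lyu, Chen and Fan \cite{LCF} reproduced $c_0$ with
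the help of the Coulomb fluid approximation, and Courteaut, Johansson and
Viklund \cite{CJV} recovered (\ref{widom}), for fixed $\al$, from a general
theorem on Coulomb gases on Jordan arcs. The only asymptotic formula taken for
granted below is the classical one for $\prod_{k<n}k!$. In particular, no
asymptotics of orthogonal polynomials are needed. There are two steps:
\begin{enumerate}
\item[(i)] An exact factorization of $D_n(\al)$ into an explicit term, which
contains $(\cos\frac\al2)^{n^2}$, and two Hankel determinants.
\item[(ii)] An estimate for the logarithmic derivative of each Hankel
determinant. One integration by parts gives a Riccati equation for it, in which
the only other unknown is a variance. This variance is at most $1/4$, and the
estimate follows on examining the equation at a maximum point.
\end{enumerate}
Once (i) has removed the term of order $n^2$, each logarithmic derivative is
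needed to two orders only, while the variance first enters at the third. This
is why so rough a bound is enough.

Several of the ingredients are borrowed. Splitting by parity is classical, and
the reduction to Hankel determinants in (i) is essentially that of Ehrhardt
\cite[Section 4]{E2}. That $c_0$ comes from the Legendre weight goes back to
\cite{W1}, and the idea of integrating from $\al=\pi$ is due to \cite{DIKZ}.
The integration by parts is a loop equation, as used by Johansson \cite{J}; at
$\al=\pi$ it is of the kind in Aomoto's proof of Selberg's formula \cite{A}.
Variance bounds by way of the Christoffel-Darboux projection are also standard
(see, e.g., \cite{P,BD}). What appears to be new is that these tools combine
into a single scalar equation which yields (\ref{Das}) directly.

Sections 2 and 3 carry out steps (i) and (ii), and Section 4 deduces
Theorem~\ref{main}.

\section{Step (i). Reduction to Hankel determinants.}
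Throughout, we write
$$
r=\sin\frac\al2,\qquad t=1-r^2=\cos^2\frac\al2 .
$$
Divide $\{0,1,\dots,n-1\}$ by parity into $J_-=\{n-1,n-3,\dots\}$ and
$J_+=\{n-2,n-4,\dots\}$. For $0<r\le1$ let
$$
H_\pm(r)=\det\left(\int_{-1}^1x^{j+k}(1-tx^2)^{\pm1/2}dx\right)_{j,k\in J_\pm},
$$
an empty determinant being $1$.

\begin{lemma}\label{factor}
For $n\ge1$ and $0<\al<\pi$,
\begin{equation}\label{DHH}
D_n(\al)=\frac{2^{n^2}}{(2\pi)^n}\Big(\cos\frac\al2\Big)^{n^2}H_-(r)H_+(r).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
$D_n(\al)$ is the Gram determinant of the functions $e^{ij\theta}$, $0\le j<n$.
Put $\theta=2\psi$ and multiply all of them by $e^{-i(n-1)\psi}$. They become
the functions $e^{ik\psi}$, $|k|\in J_-$, with the measure $d\psi/\pi$ on
$(\al/2,\pi-\al/2)$. In the variable $\xi=\cos\psi$ this measure is
$d\xi/(\pi\sqrt{1-\xi^2})$ on $(-\sqrt t,\sqrt t)$. A unitary transformation
replaces each pair $e^{\pm ik\psi}$, $k\ge1$, by
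$$
\sqrt2\cos k\psi=\sqrt2\,T_k(\xi),\qquad
\sqrt2\sin k\psi=\sqrt2\,\sqrt{1-\xi^2}\,U_{k-1}(\xi),
$$
where $T_k$, $U_{k-1}$ are the Chebyshev polynomials. If $0\in J_-$, we keep
the function $1=T_0$. For $k,l\in J_-$ the product $T_kU_{l-1}$ is odd, so the
Gram matrix splits into a cosine block and a sine block.

For $k\ge1$, both $\sqrt2\,T_k$ and $\sqrt2\,U_{k-1}$ have leading coefficient
$2^{k-1/2}$. The triangular change to monomials in the two blocks therefore
produces the factor $\prod_{k\in J_-,\,k\ge1}4^{k+(k-1)}=2^{n(n-1)}$, and
$$
D_n(\al)=\frac{2^{n(n-1)}}{\pi^n}\prod_\pm
\det\left(\int_{-\sqrt t}^{\sqrt t}\xi^{j+k}(1-\xi^2)^{\pm1/2}d\xi
\right)_{j,k\in J_\pm}.
$$
The substitution $\xi=\sqrt t\,x$ extracts
$\prod_{k=0}^{n-1}t^{k+1/2}=t^{n^2/2}$. $\Box$
\medskip

At $r=1$ both weights equal $1$. Hence $H_-(1)H_+(1)$ is the Gram determinant
of $1,x,\dots,x^{n-1}$ in $L^2(-1,1)$, which is the product of the squared
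norms of the monic Legendre polynomials \cite{Sz}:
$$
H_-(1)H_+(1)=\prod_{k=0}^{n-1}\frac{2^{2k+1}\,k!^4}{(2k)!\,(2k+1)!}
=2^{n^2}\frac{G(n+1)^4}{G(2n+1)},\qquad G(n+1)=\prod_{k=0}^{n-1}k!\,.
$$
The analogue of Stirling's formula for $G$ \cite{B} reads
$$
\ln G(n+1)=\Big(\frac{n^2}2-\frac1{12}\Big)\ln n-\frac{3n^2}4
+\frac n2\ln2\pi+\zeta'(-1)+O(1/n).
$$
Using it at $n$ and at $2n$, we find
\begin{equation}\label{start}
\ln\left(\frac{2^{n^2}}{(2\pi)^n}H_-(1)H_+(1)\right)
=-\frac14\ln n+c_0+\delta_n,\qquad \delta_n=O(1/n).
\end{equation}

\section{Step (ii). Analysis of the logarithmic derivative.}
Fix $n$ and one of the two signs, and write $H=H_\pm$, $a=\pm1/2$. Let $m$ be
the number of elements of $J_\pm$, and let $b+1/2\in\{0,1\}$ be the smallest of
them. The largest is $2m+b-3/2=n-a-3/2$. Since $a^2=b^2=1/4$, it follows that
\begin{equation}\label{mb}
2m+b=n-a,\qquad m(m+b)=\frac{n(n-2a)}4 .
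\end{equation}
(If $n=1$ and $a=1/2$, take $m=0$, $b=1/2$. All sums below are then empty, and
Lemmas \ref{var} and \ref{ric} hold trivially.)

The substitution $u=x^2$ turns $H$ into the $m\times m$ Hankel determinant of
the weight $w(u)=u^b(1-tu)^a$ on $(0,1)$. By Heine's formula \cite{Sz},
\begin{equation}\label{heine}
H(r)=\frac1{m!}\int_{(0,1)^m}p\;du_1\cdots du_m,\qquad
p=\prod_{j<k}(u_j-u_k)^2\prod_{j}w(u_j).
\end{equation}
Let $\E$ denote expectation with respect to the probability density
proportional to $p$. Put
$$
y(u)=\frac{r^2u}{1-tu}=\frac{r^2u}{1-u+r^2u}\in[0,1],\qquad y_j=y(u_j),
$$
$$
X=\sum_jy_j,\qquad Y=\sum_jy_j(1-y_j),\qquad
M(r)=\E X,\qquad V(r)=\E X^2-M^2 .
$$
We have $r\partial_r\ln w=2ay$ and $r\partial_ry=2y(1-y)$. Since
$1-tu\ge r^2$, we may differentiate under the integral sign for $0<r\le1$, and
we obtain
\begin{equation}\label{der}
r\,(\ln H)'=2aM,\qquad rM'=2\,\E Y+2aV .
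\end{equation}
The purpose of this section is the following estimate.

\begin{theorem}\label{mean}
For $a=\pm1/2$, all $n\ge1$ and all $0<r\le1$,
$$
\left|M(r)-\frac{nr}{2(1+r)}+\frac a4\right|\le\frac1{nr}.
$$
\end{theorem}

\subsection{Bound on the variance.}

\begin{lemma}\label{var}
$0\le V\le1/4$.
\end{lemma}

\noindent{\bf Proof.}
Let $\Pi$ be the orthogonal projection of $L^2((0,1),w\,du)$ onto the
polynomials of degree less than $m$, and regard $y$ as a multiplication
operator. Heine's formula for the weight $e^{\lambda y}w$ gives
$\E e^{\lambda X}=\det(\Pi e^{\lambda y}\Pi)$, the determinant being taken on
the range of $\Pi$. Differentiating the logarithm twice at $\lambda=0$, we get
$$
V=\tr(\Pi y^2\Pi)-\tr(\Pi y\Pi y\Pi)=\tr B^*B,\qquad B=(I-\Pi)y\Pi .
$$
If $f$ is a polynomial of degree less than $m-1$, then $y\cdot(1-tu)f=r^2uf$
lies in the range of $\Pi$, so $B$ annihilates $(1-tu)f$. The polynomials
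$(1-tu)f$ form a subspace of codimension one in the range of $\Pi$. Thus $B$
has rank at most one, and $V=\|B\|^2$. Finally,
$B=(I-\Pi)(y-\frac12)\Pi$ and $|y-\frac12|\le\frac12$, so
$\|B\|\le\frac12$. $\Box$

\subsection{Integration by parts.}

\begin{lemma}\label{ric}
For $0<r\le1$,
\begin{equation}\label{riccati}
t\Big(M^2+\frac34V+\frac a2\,rM'\Big)+(n-a)r^2M=\frac{n(n-2a)}4\,r^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $v(u)=u(1-y(u))=u(1-u)/(1-tu)$. The function $vw$ vanishes at $0$ and at
$1$ and has an integrable derivative, so
$\sum_j\partial_{u_j}\big(v(u_j)p\big)$ has integral zero. In other words,
\begin{equation}\label{loop}
\E\left[\sum_{j,k}\frac{v(u_j)-v(u_k)}{u_j-u_k}
+\sum_jv(u_j)\frac{w'(u_j)}{w(u_j)}\right]=0,
\end{equation}
where a term with $j=k$ means $v'(u_j)$. From $v=u-r^2u^2/(1-tu)$ we compute
\begin{align*}
\frac{v(u_j)-v(u_k)}{u_j-u_k}
&=1-r^2\frac{u_j+u_k-tu_ju_k}{(1-tu_j)(1-tu_k)}
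=1-y_j-y_k-\frac t{r^2}\,y_jy_k,\\
v(u_j)\frac{w'(u_j)}{w(u_j)}&=(1-y_j)\Big(b-\frac{at}{r^2}\,y_j\Big).
\end{align*}
Hence (\ref{loop}) says that
$$
m(m+b)-(2m+b)M-\frac t{r^2}\big(\E X^2+a\,\E Y\big)=0 .
$$
By (\ref{der}), $\E X^2+a\,\E Y=M^2+(1-a^2)V+\frac a2rM'$. It remains to
insert (\ref{mb}) and multiply by $r^2$. $\Box$

\subsection{Analysis of the Riccati equation.}

\noindent{\bf Proof of Theorem \ref{mean}.}
The function $\mu=nr/(2(1+r))$ satisfies
$$
t\mu^2+nr^2\mu=\frac{n^2r^2}4,\qquad 2t\mu+nr^2=nr,\qquad
t\,r\mu'+r^2(n-2\mu)=\frac{nr}2 .
$$
So for $W=M-\mu$ equation (\ref{riccati}) becomes
$$
nr\Big(W+\frac a4\Big)-ar^2W+t\Big(W^2+\frac34V+\frac a2\,rW'\Big)=0 .
$$
In terms of the remainder $R=W+a/4$, which is what we have to estimate, this
reads
\begin{equation}\label{Req}
\frac{at}2\,(rR)'+(nr-a+tR)R=-q,\qquad
q=\frac{r^2}{16}+t\Big(\frac1{64}+\frac34V\Big).
\end{equation}
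Since $r^2+t=1$, Lemma \ref{var} gives $0<q\le\frac{13}{64}<\frac29$.

As $0\le M\le m$, the function $rR$ tends to $0$ when $r\to0$. Therefore
$|rR|$ attains its maximum over $(0,1]$. From now on all quantities are
evaluated at a maximum point. With $\rho=nr$, it suffices to show that
$\rho|R|\le1$ there. Either the point is interior and $(rR)'=0$, or $r=1$ and
$t=0$. In both cases the first term of (\ref{Req}) vanishes, so
\begin{equation}\label{crit}
(\rho-a+tR)R=-q<0 .
\end{equation}

Suppose that $R>0$. Then $\rho+tR<a\le\frac12$. Hence $r\le\rho<\frac12$, so
that $t>\frac34$ and $R<\frac23$. Thus $\rho R<\frac13$.

Suppose that $R<0$. Since $t\le1$, (\ref{crit}) gives
\begin{equation}\label{neg}
\rho|R|\le q+R^2+a|R| .
\end{equation}
On the other hand, $M\ge0$ and $\mu\le\rho/2$ imply $\rho\ge2|R|+a/2$.
Inserting this into (\ref{neg}), we get $|R|\,(|R|-\frac14)\le q<\frac29$, and
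so $|R|<\frac23$. Now (\ref{neg}) yields
$\rho|R|<\frac29+\frac49+\frac13=1$. $\Box$

\section{Integration in $r$. Proof of estimates (\ref{Das}) and (\ref{Pas}).}
Write $M_\pm$ for the function $M$ with $a=\pm1/2$. By (\ref{der}),
$r\,(\ln H_-H_+)'=M_+-M_-$. The terms $nr/(2(1+r))$ in Theorem \ref{mean}
cancel in this difference, and so
$$
\left|(\ln H_-H_+)'(r)+\frac1{4r}\right|\le\frac2{nr^2},\qquad 0<r\le1 .
$$
We integrate from $r=\sin(\al/2)$ to $1$ and use (\ref{DHH}) and
(\ref{start}). For all $n\ge1$ and $0<\al<\pi$ this gives
\begin{equation}\label{final}
\left|\ln D_n(\al)-n^2\ln\cos\frac\al2+\frac14\ln(nr)-c_0-\delta_n\right|
\le\frac2n\Big(\frac1r-1\Big).
\end{equation}
Since $\delta_n=O(1/n)$ does not depend on $\al$, and $r\le1$, estimate
(\ref{Das}) follows.

For completeness we recall why (\ref{lim}) holds. Define
$S:L^2(-\al,\al)\to\mathbb C^n$ by
$$
(Sf)_j=\frac1{\sqrt{2\pi}}\int_{-\al}^{\al}
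e^{-i(j-(n-1)/2)\theta}f(\theta)\,d\theta,\qquad 0\le j<n .
$$
Then $D_n(\al)=\det(I-SS^*)=\det(I-S^*S)$. For $\al=2s/n$, the substitution
$\theta=2x/n$ turns $S^*S$ into the operator on $L^2(-s,s)$ with kernel
$$
\frac{\sin(x-x')}{\pi n\sin((x-x')/n)} .
$$
As $n\to\infty$ this converges uniformly to the sine kernel, and by Hadamard's
inequality we may pass to the limit in the Fredholm series. A translation of
the interval gives (\ref{lim}).

Finally, fix $s>0$, put $\al=2s/n$ in (\ref{final}), and let $n\to\infty$. Then
$n^2\ln\cos(s/n)\to-s^2/2$, $nr\to s$ and $\delta_n\to0$, and we obtain
(\ref{Pas}). Theorem \ref{main} is proved. $\Box$

\end{document}
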